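\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\DeclareMathOperator{\lcm}{lcm}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\fb}{\mathfrak b}

\begin{document}

\title{Fixed rings of cyclotomic numerical semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A numerical semigroup $S$ is cyclotomic if its Hilbert series is a finite product $\prod_j(1-x^j)^{e_j}$. Ciolan, Garc\'ia-S\'anchez, and Moree conjectured that every such semigroup is a complete intersection, and this has recently been proved for four generators. We show that, for every prime power $q$, the part of the product with $q\mid j$ is the generating function for those elements of $S$ all of whose summands are multiples of $q$. This identity characterizes cyclotomic semigroups, and it reduces the conjecture to a question about certain Artinian Gorenstein rings. We then prove the conjecture, for any number of generators, whenever no prime divides four of them. The case of at most five generators follows. The general conjecture remains open.
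\end{abstract}

\section{Introduction}

Write $\N=\{0,1,2,\dots\}$. A {\em numerical semigroup} is a submonoid $S$ of $\N$ with finite complement. We let $A$ be its set of minimal generators and $F$ its {\em Frobenius number}, the largest integer not in $S$. The {\em Hilbert series} of $S$ has a unique expansion
\begin{equation}\label{H}
H(x)=\sum_{s\in S}x^s=\prod_{j\ge1}(1-x^j)^{e_j}
\end{equation}
with integer {\em exponents} $e_j$. The series $P(x)=(1-x)H(x)$ is a monic polynomial of degree $F+1$ with $P(1)=1$. One calls $S$ {\em cyclotomic} if $P(x)$ is a product of cyclotomic polynomials. This is the same as asking that only finitely many $e_j$ be nonzero.

The semigroup ring $\Q[S]=\Q[x^a:a\in A]$ is a quotient of a polynomial ring in $|A|$ variables. If it is defined by $|A|-1$ equations, then $S$ is a {\em complete intersection}. When these equations have degrees $d_i$ one has $H(x)=\prod_i(1-x^{d_i})/\prod_{a\in A}(1-x^a)$, so that $S$ is cyclotomic. Ciolan, Garc\'ia-S\'anchez, and Moree~\cite{CGM} proposed the converse.

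\begin{conj}\label{conj}
Every cyclotomic numerical semigroup is a complete intersection.
\end{conj}

This problem also appears in the surveys of Moscariello and Sammartano~\cite[Problem 27]{MS} and of Stanley~\cite[Conjecture 6.1]{Sta26}. It was verified in~\cite{CGM} for $F\le70$ by computer, and for $|A|\le3$ using a theorem of Herzog~\cite{Her}. Borz\`i, Herrera-Poyatos, and Moree~\cite{BHM} proved it when $P(x)$ has at most two irreducible factors. Ciolan, Garc\'ia-S\'anchez, Herrera-Poyatos, and Moree~\cite{CGHM} computed certain of the $e_j$ and obtained further cases by restricting how the nonzero ones are arranged. Very recently Xing~\cite{Xin} and Niederdrenk~\cite{Nie} independently settled the case $|A|=4$. Both of them use power sums of roots together with Bresinsky's description~\cite{Bre} of the symmetric semigroups with four generators.

We are not able to prove Conjecture~\ref{conj} in full. We will prove it under an arithmetic hypothesis which places no bound on the number of generators.

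\begin{thm}\label{main}
Let $S$ be a cyclotomic numerical semigroup. If no prime divides four of its minimal generators, then $S$ is a complete intersection.
\end{thm}

Since $\gcd A=1$, the hypothesis is automatic when $|A|\le4$. A short induction will also dispose of $|A|=5$.

Our main tool is a structure theorem which holds for all cyclotomic semigroups. Write $m\le_S n$ if $n-m\in S$, and let
$$
[0,n]_S=\{s\in S: s\le_S n\}.
$$
Throughout, $q>1$ will be a prime power. Let $A_q$ be the set of minimal generators divisible by $q$, and define
$$
J_q=\{n\in S: [0,n]_S\subseteq q\N\}
\quad\text{and}\quad
Q_q(x)=\prod_{q\mid j}(1-x^j)^{e_j}.
$$
So $n\in J_q$ precisely when every way of writing $n$ as a sum of minimal generators uses only elements of $A_q$.

\begin{table}
$$
\begin{array}{c|l|l}
q& Q_q(x)& J_q\\ \hline
2& (1-x^{12})(1-x^{18})/\big((1-x^4)(1-x^6)\big)& 0,4,6,8,10,12,14,16,20\rule{0pt}{14pt}\\
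3& (1-x^{12})(1-x^{18})/\big((1-x^6)(1-x^9)\big)& 0,6,9,15\\
4& (1-x^{12})/(1-x^4)& 0,4,8\\
9& (1-x^{18})/(1-x^9)& 0,9
\end{array}
$$
\caption{The nontrivial $Q_q(x)$ and $J_q$ for $S=\langle 4,6,9\rangle$}\label{tab}
\end{table}

\begin{thm}\label{formula}
A numerical semigroup $S$ is cyclotomic if and only if
\begin{equation}\label{QJ}
Q_q(x)=\sum_{n\in J_q}x^n
\end{equation}
for every prime power $q$. In this case $J_q=[0,\delta_q]_S$ where $\delta_q=\sum_{q\mid j}je_j$.
\end{thm}

Table~\ref{tab} illustrates the theorem. It is easy to see that $Q_q(x)$ is a polynomial when $S$ is cyclotomic. But nothing in its definition suggests that its coefficients are nonnegative, much less that they are all $0$ or $1$. Note also that each $j>1$ is divisible by some $q$. So every exponent can be computed from a finite set involving only some of the generators.

The right side of~\eqref{QJ} is the Hilbert series of
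$$
B_q=\Q[S]/(x^s: s\in S,\ q\nmid s).
$$
We call $B_q$ a {\em fixed ring} of $S$, since it is the coordinate ring of the scheme of fixed points for the action of the $q$th roots of unity on the monomial curve. When $S$ is cyclotomic, $J_q$ has a unique maximal element and so $B_q$ is an Artinian Gorenstein ring. These rings control the conjecture.

\begin{thm}\label{reduce}
A cyclotomic numerical semigroup is a complete intersection if and only if all of its fixed rings are complete intersections.
\end{thm}

We prove Theorem~\ref{formula} in the next section by counting cyclotomic factors in a suitable quotient. Section~\ref{fr} contains the proof of Theorem~\ref{reduce}, as well as a divisibility property of the first relations of a cyclotomic semigroup. In Section~\ref{three} we analyze fixed rings with three generators and deduce Theorem~\ref{main}. The last section describes what remains to be done.

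\section{The product formula}\label{pf}

Any power series $f$ with integer coefficients and constant term $1$ has a unique expansion as in~\eqref{H}, and we write $e_j(f)$ for its exponents. Let $[x^n]f$ be the coefficient of $x^n$, and say that $f$ is {\em supported on $S$} if $[x^n]f=0$ for $n\notin S$. Our first lemma shows that exponents can be computed locally. For Hilbert series, part (a) is in~\cite{CGHM}.

\begin{lem}\label{local}
Let $f,h$ be power series with integer coefficients and constant term $1$.
\begin{enumerate}
\item[(a)] The series $f$ is supported on $S$ if and only if $e_j(f)=0$ for all $j\notin S$.
\item[(b)] Suppose $f,h$ are supported on $S$ and $0\ne n\in S$. They have the same coefficients at all $m\in S$ with $m<_S n$ if and only if they have the same exponents at all such $m\neq0$. In this case
$$
e_n(f)-e_n(h)=[x^n]h-[x^n]f.
$$
\end{enumerate}
\end{lem}
\begin{proof}
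(a) The series supported on $S$ form a ring, which gives the reverse implication. If $j$ is the least integer outside $S$ with $e_j(f)\neq0$, then $[x^j]f=-e_j(f)\ne0$. This gives the forward one.

(b) Expanding the product shows that $[x^n]f+e_n(f)$ is a function of the $e_m(f)$ with $m\in S$ and $m<_Sn$. Now use induction.
\end{proof}

Suppose that $S$ is cyclotomic. The cyclotomic polynomial $\Phi_m(x)$ divides $1-x^j$ once if $m\mid j$, and otherwise not at all. So the order of vanishing of $H(x)$ at a primitive $m$th root of unity is
$$
c_m=\sum_{m\mid j}e_j.
$$
Since $P(x)$ is a polynomial of degree $F+1$ with $P(1)=1$, we have
\begin{equation}\label{cm}
c_1=-1,\qquad c_m\ge0\ \text{ for } m>1,\qquad \sum_j je_j=F.
\end{equation}
The same count shows that $Q_q(x)$ has order $c_{\lcm(m,q)}\ge0$ at a primitive $m$th root of unity. This proves the following result.

\begin{lem}\label{orders}
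If $S$ is cyclotomic then $Q_q(x)$ is a polynomial of degree $\delta_q$. It vanishes to the same order as $H(x)$ at every root of unity whose multiplicative order is divisible by $q$.\qed
\end{lem}

The next proposition is the heart of the paper. The idea is to build, from series supported on $S$, a rational function with only two poles. Its coefficients can then be played off against the fact that $F\notin S$.

\begin{prop}\label{key}
If $S$ is cyclotomic then $\delta_q\in J_q$.
\end{prop}
\begin{proof}
Write $Q=Q_q$ and $\delta=\delta_q$. By Lemma~\ref{local} (a) the polynomial $Q$ is supported on $S$, and so $\delta\in S$. Let $\zeta$ be a primitive $q$th root of unity and consider
$$
G(x)=\frac{H(x)H(\zeta x)}{Q(x)}.
$$
Note that $Q(\zeta x)=Q(x)$. If $\omega$ is a root of unity, then at least one of $\omega$ and $\zeta\omega$ has multiplicative order divisible by $q$. Indeed, the order of $\zeta$ divides the least common multiple of these two orders, and $q$ is a prime power. So, by Lemma~\ref{orders}, one of the two factors in the numerator of $G$ vanishes at $\omega$ to the same order as the denominator. The order of $G$ at $\omega$ is then that of the other factor. It follows from~\eqref{cm} that $G$ has simple poles at $1$ and $\zeta^{-1}$, and no other finite poles. Thus
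$$
G(x)=\frac{\lambda}{1-x}+\frac{\mu}{1-\zeta x}+\text{a polynomial}
$$
with $\lambda,\mu\neq0$.

Let $\sum_n g_nx^n$ and $\sum_n g'_nx^n$ be the Laurent expansions of $G$ at $0$ and at $\infty$. As in the usual reciprocity theorem for rational generating functions~\cite[Section 4.2]{EC1}, expanding the partial fractions gives
\begin{equation}\label{recip}
g_n-g'_n=\lambda+\mu\zeta^n\quad\text{for all } n\in\Z.
\end{equation}
Now $G$ is a product of integer powers of binomials $1-\xi x^j$ with $j\in S$ and $\xi\ne0$, and its degree as a rational function is $2F-\delta$. So $g_n=0$ unless $n\in S$. Writing each binomial as $-\xi x^j(1-\xi^{-1}x^{-j})$, we also see that $g'_n=0$ unless $2F-\delta-n\in S$.

Take any $s\in[0,\delta]_S$ and let $n=F-(\delta-s)$, so that $2F-\delta-n=F-s$. Both $s$ and $\delta-s$ are in $S$ while $F$ is not. So neither $n$ nor $F-s$ is in $S$, and~\eqref{recip} becomes
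$$
\lambda+\mu\zeta^{F-\delta+s}=0.
$$
Comparing this with the case $s=0$ gives $\zeta^s=1$. Hence $q\mid s$, as desired.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{formula}]
Suppose that $S$ is cyclotomic. If $n\in J_q$ then $Q_q$ and $H$ have the same exponents on $[0,n]_S$. So $[x^n]Q_q=[x^n]H=1$ by Lemma~\ref{local} (b). Conversely, suppose $[x^n]Q_q\neq0$. We have $x^{\delta_q}Q_q(1/x)=\pm Q_q(x)$ and $Q_q$ is supported on $S$. So both $n$ and $\delta_q-n$ are in $S$, that is, $n\in[0,\delta_q]_S$. And $[0,\delta_q]_S\subseteq J_q$ by Proposition~\ref{key}. This proves both~\eqref{QJ} and the description of $J_q$.

Now suppose that~\eqref{QJ} holds for all $q$. If $q$ divides no minimal generator then $J_q=\{0\}$, so $e_j=0$ for all multiples $j$ of $q$. Thus $e_j\ne0$ forces $j$ to divide $\lcm A$, and $S$ is cyclotomic.
\end{proof}

\section{Fixed rings and relations}\label{fr}

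We begin by recalling how $\Q[S]$ is presented; see~\cite{RG} for more information. Let $R=\Q[X_a:a\in A]$ with $\deg X_a=a$, and let $I$ be the kernel of the map $X_a\mapsto x^a$. A {\em factorization} of $n$ is a monomial in $R$ of degree $n$. Link two factorizations if they share a variable, and let $r(n)$ be the number of connected components of the resulting graph. The differences of linked factorizations span the degree $n$ part of $\sum_aX_aI$. It follows that $I$ has a minimal generating set $\cF$ with $r(n)-1$ elements in each degree $n\in S$, each of which is a difference of two monomials with no common variable. Because the elements of $A$ are minimal generators,
\begin{equation}\label{less}
a<\deg f\quad\text{whenever $X_a$ occurs in $f\in\cF$.}
\end{equation}

Similarly $B_q=R_q/I_q$, where $R_q=\Q[X_a:a\in A_q]$ and $I_q$ is the image of $I$ when the other variables are set to zero. So $B_q$ is a complete intersection if and only if $I_q$ can be generated by $|A_q|$ homogeneous elements, which then form a regular sequence. We will use without comment that any subset of a homogeneous regular sequence is regular.

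\begin{lem}\label{count}
Let $n\in S$ with $n\ne0$ and $n\notin A$.
\begin{enumerate}
\item[(a)] If the $f\in\cF$ with $\deg f<_Sn$ form a regular sequence, then $e_n=r(n)-1$.
\item[(b)] If $S$ is cyclotomic, $q\mid n$, and $B_q$ is a complete intersection, then $e_n$ is the number of minimal generators of $I_q$ of degree $n$. In particular $e_n\ge0$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The quotient of $R$ by the sequence has Hilbert series $\prod_f(1-x^{\deg f})/\prod_a(1-x^a)$, whose exponent at $n$ is zero. Its coefficient is $1$ at every $m\in S$ with $m<_Sn$, and is $r(n)$ at $n$. So we can apply Lemma~\ref{local} (b).

(b) Write the Hilbert series of $B_q$ as a product in the same way, and compare it with Theorem~\ref{formula}.
\end{proof}

The product formula already puts a strong restriction on the first relations of $S$.

\begin{prop}\label{lcmprop}
Let $S$ be cyclotomic. Suppose that $d\in S$ has more than one factorization, but every $m\in S$ with $m<_Sd$ has only one. Given two different factorizations of $d$, let $g$ and $g'$ be the greatest common divisors of the generators used in each. Then $d=\lcm(g,g')$.
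\end{prop}
\begin{proof}
By minimality, no two factorizations of $d$ share a variable. So there are $r(d)$ of them, and $e_d=r(d)-1$ by Lemma~\ref{count} (a), a fact also proved in~\cite{CGHM}.

Let $q\mid d$, and suppose that $k$ of the factorizations lie in $R_q$. By Theorem~\ref{formula}, the series $Q_q(x)$ and $\prod_{a\in A_q}(1-x^a)^{-1}$ have the same coefficients at all $m<_Sd$. So Lemma~\ref{local} (b) gives $e_d=k-[x^d]Q_q\le k$. Thus at most one factorization of $d$ lies outside $R_q$, and $q$ must divide $g$ or $g'$. This shows that $d$ divides $\lcm(g,g')$. The reverse divisibility is clear.
\end{proof}

We will need a way to recognize regular sequences. A {\em cycle} in $\cF$ consists of distinct $f_1,\dots,f_k\in\cF$, where $k\ge2$, together with $a_1,\dots,a_k\in A$ such that one monomial of $f_i$ is divisible by $X_{a_i}$ and the other by $X_{a_{i+1}}$. Subscripts are taken modulo $k$. The next lemma is a form of the theory of mixed dominating matrices due to Fischer and Shapiro~\cite{FS}. We include a proof for completeness.

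\begin{lem}\label{cycle}
A subset $\cF'\subseteq\cF$ which contains no cycle is a regular sequence.
\end{lem}
\begin{proof}
For $f\in\cF'$, let $v_f$ be the exponent vector of its first monomial minus that of its second. We claim that the $v_f$ are linearly independent. If not then, after changing some signs, there is a dependence whose nonzero coefficients are positive. If $f$ occurs in it, then any variable in the second monomial of $f$ appears in the first monomial of some other binomial which occurs. Iterating this until a binomial is repeated produces a cycle, which proves the claim.

Now let $W\subseteq A$. For each $f\in\cF'$ in the ideal $(X_a:a\in W)$, choose a variable indexed by $W$ from each of its monomials, and join the two indices by an edge. The resulting graph on $W$ is a forest, so there are at most $|W|$ such $f$. Suppose that $\cF'$ has a complex zero whose vanishing coordinates are exactly those in $W$. Then the remaining binomials involve no variable indexed by $W$. By the claim, they impose independent conditions on the torus formed by the other coordinates. So the set of all such zeros has dimension at most
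$$
(|A|-|W|)-(|\cF'|-|W|)=|A|-|\cF'|.
$$
Thus $\cF'$ generates an ideal of height $|\cF'|$ and is a regular sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{reduce}]
First let $S$ be a complete intersection. We have $\Phi_q(1)>1$ and $P(1)=1$, so $c_q=0$. This says that exactly $|A_q|$ elements of $\cF$ have degree divisible by $q$. The others map to zero in $R_q$, and so $B_q$ is a complete intersection.

Conversely, suppose every $B_q$ is a complete intersection. Let $\cF_n$ consist of the elements of $\cF$ of degree at most $n$. It suffices to prove by induction that every $\cF_n$ is a regular sequence. This is clear for $n=0$, so assume that $\cF_{n-1}$ is regular.

The image of $\cF$ generates $I_q$, and so contains a minimal generating set. By the two parts of Lemma~\ref{count}, this set has $r(m)-1$ elements in each degree $m\in S\setminus A$ with $0<m\le n$ and $q\mid m$. So it contains the images of all $f\in\cF_n$ with $q\mid\deg f$. Thus these images form a regular sequence in $R_q$.

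Suppose that $\cF_n$ contains a cycle $f_1,\dots,f_k$ with generators $a_1,\dots,a_k$. The images of the $f_i$ in $R_q$ lie in the ideal generated by those $X_{a_i}$ with $q\mid a_i$. Comparing heights gives
$$
\#\{i: q\mid\deg f_i\}\le\#\{i: q\mid a_i\}.
$$
Since this holds for every prime power, $\prod_i\deg f_i$ divides $\prod_ia_i$. But that contradicts~\eqref{less}. So there is no cycle, and Lemma~\ref{cycle} completes the induction.
\end{proof}

\section{Fixed rings with three generators}\label{three}

We start with two generators. Let $b,c$ be positive integers, neither dividing the other, and put
$$
T=\langle b,c\rangle,\qquad g=\gcd(b,c),\qquad L=\lcm(b,c),\qquad \ell=X_b^{L/b}-X_c^{L/c}.
$$
It is classical that $\Q[T]=\Q[X_b,X_c]/(\ell)$ and that
\begin{equation}\label{sym}
\text{for $m\in g\Z$, exactly one of $m$ and $L-b-c-m$ lies in $T$.}
\end{equation}
Define $[0,n]_T$ as we did for $S$. Let $\fb(n)$ be the kernel of the map from $\Q[X_b,X_c]$ onto $\Q[T]/(x^s: s\in T\setminus[0,n]_T)$. This is the unit ideal if $n\notin T$.

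\begin{lem}\label{two}
If $n\in T$ then $\fb(n)$ has two homogeneous generators, whose degrees $u,v$ satisfy $u+v=n+b+c$. Consequently
$$
\sum_{s\in[0,n]_T}x^s=\frac{(1-x^u)(1-x^v)}{(1-x^b)(1-x^c)}.
$$
The generators can be chosen as follows.
\begin{enumerate}
\item[(a)] If $n-L\notin T$, then $n=Yb+Zc$ for unique $Y,Z\in\N$. The generators are $X_b^{Y+1}$ and $X_c^{Z+1}$, and $u,v\le L$. If $u=L$ or $v=L$, then one of the generators can be replaced by $\ell$.
\item[(b)] If $n-L\in T$, then the generators are $\ell$, of degree $u=L$, and a monomial.
\end{enumerate}
\end{lem}
\begin{proof}
In case (a), any expression $n=Yb+Zc$ has $Y<L/b$ and $Z<L/c$. So it is unique, and the assertions follow. In case (b) we have $v=n+b+c-L\in T$. By~\eqref{sym}, an element $s\in T$ is outside $[0,n]_T$ if and only if $s-v\in T$. So the ideal being factored out of $\Q[T]$ is generated by $x^v$.
\end{proof}

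Write $\zeta_n=\exp(2\pi\sqrt{-1}/n)$. The next lemma is our way of producing negative exponents.

\begin{lem}\label{neg}
Let $S$ be cyclotomic and $q\mid n$. If $e_n>0$ and $Q_q(\zeta_n)\neq0$, then there are multiples $j,j'\ge 2n$ of $n$ such that $e_j<0$ and $Q_q(\zeta_{j'})=0$.
\end{lem}
\begin{proof}
By Lemma~\ref{orders} we have $\sum_{n\mid j}e_j=c_n=0$, which gives $j$. Let $j'$ be the largest multiple of $n$ with $e_{j'}\ne0$. Then $c_{j'}=e_{j'}$ is nonzero, and hence positive by~\eqref{cm}. Now use Lemma~\ref{orders} again.
\end{proof}

We will use the theorem of Watanabe~\cite{Wat}, see also~\cite{BE}, that a Gorenstein ideal of height three in a regular local ring has an odd number of minimal generators. It implies that if $S$ is cyclotomic, $|A_q|=3$, and $I_q$ can be generated by four elements, then $B_q$ is a complete intersection. The ideals with five generators which arise below are close relatives of those in~\cite{Bre} and~\cite{ADF}.

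\begin{prop}\label{structure}
Let $S$ be cyclotomic with $|A_q|\le3$, and suppose that $B_q$ is not a complete intersection. Then $A_q$ has three elements. They can be labeled $a,b,c$ so that, with $T$ and $g$ as above and $d=\lcm(a,g)$, the following hold.
\begin{enumerate}
\item[(a)] We have $d\in J_q$ and $d=\beta b+\gamma c$ for some integers $\beta,\gamma\ge1$.
\item[(b)] We have $J_q\cap T=[0,n_1]_T$ for some $n_1$ with a unique factorization in $T$.
\item[(c)] We have $e_j<0$ for some multiple $j\ge2d$ of $d$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $\delta=\delta_q$. By Theorem~\ref{formula}, $J_q$ is the interval from $0$ to $\delta$ in the monoid $\langle A_q\rangle$. If $\delta$ has only one factorization, then $I_q$ is generated by powers of the variables. If $|A_q|=2$, then Lemma~\ref{two} applies. In both cases $B_q$ is a complete intersection. So $|A_q|=3$ and $\delta$ has several factorizations. We proceed in steps.

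\medskip
{\bf The labeling.} We claim that the labels can be chosen so that $d\in T$. Choose $d_0\in J_q$ which is minimal among the elements with more than one factorization. Its factorizations use disjoint sets of variables. If one of them uses two variables $X_b,X_c$, then the other is a power of $X_a$. So $d=d_0\in T$ by Proposition~\ref{lcmprop}.

Otherwise all the factorizations are pure powers. Label so that two of them are powers of $X_b$ and $X_c$. Then $d_0=L$ by the same proposition. If $d\notin T$ then $L-b-c-d\in T$ by~\eqref{sym}. Since $d$ is a positive multiple of $a$, this gives a factorization of $L$ using all three variables, a contradiction. This proves the claim.

\medskip
{\bf The shape of $J_q$.} Let $\alpha=d/a$, which is the order of $a$ modulo $g$. We have $\alpha\ge2$ because $a\notin T$. Every element of $\langle a,b,c\rangle$ is uniquely of the form $ka+s$ with $0\le k<\alpha$ and $s\in T$. So this monoid has Hilbert series
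$$
\frac{(1-x^d)(1-x^L)}{(1-x^a)(1-x^b)(1-x^c)}.
$$
This series agrees with $H(x)$ on $J_q$, and Lemma~\ref{local} (b) gives
\begin{equation}\label{pos}
e_n>0\quad\text{if $n\in\{d,L\}$ and $n\in J_q$.}
\end{equation}

Write $\delta=(i-1)a+n_1$ with $1\le i\le\alpha$ and $n_1\in T$, and put $n_2=n_1-d$. Subtracting $ka+s$ from $\delta$ shows that
\begin{equation}\label{shape}
J_q=\{ka+s: 0\le k<i,\ s\in[0,n_1]_T\}\ \cup\ \{ka+s: i\le k<\alpha,\ s\in[0,n_2]_T\}.
\end{equation}
In particular $J_q\cap T=[0,n_1]_T$.

Let $M$ be a monomial of degree $d$ in $X_b,X_c$. Then $I_q$ is generated by
\begin{equation}\label{gens}
X_a^\alpha-M,\qquad \fb(n_1),\qquad X_a^i\,\fb(n_2),
\end{equation}
where the last item is omitted if $i=\alpha$. Indeed, these polynomials lie in $I_q$ by~\eqref{shape}, and the quotient by them is spanned by $|J_q|$ monomials. Since $I_q$ cannot be generated by four elements, we must have $i<\alpha$ and $n_2\in T$. For the same reason,
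\begin{equation}\label{share}
\text{no member of a generating pair for $\fb(n_2)$ lies in $\fb(n_1)$.}
\end{equation}
Note that $n_2\in T$ implies $d\in J_q$.

\medskip
{\bf The numerator.} Let $u_1,v_1$ and $u_2,v_2$ be the degrees supplied by Lemma~\ref{two} for $n_1$ and $n_2$. Also let $w_1=ia$ and $w_2=(\alpha-i)a$, neither of which is divisible by $g$. Then
\begin{equation}\label{sums}
w_1+w_2=d\quad\text{and}\quad u_1+v_1=u_2+v_2+d.
\end{equation}
By~\eqref{shape} and Theorem~\ref{formula}, the polynomial $K(x)=(1-x^a)(1-x^b)(1-x^c)Q_q(x)$ equals
$$
K(x)=(1-x^{w_1})(1-x^{u_1})(1-x^{v_1})+x^{w_1}(1-x^{w_2})(1-x^{u_2})(1-x^{v_2}).
$$
We need two consequences of this formula. First, substituting $x=\exp(2\theta\sqrt{-1})$ and using~\eqref{sums} gives
$$
|K(x)|=8\,\big|\sin w_1\theta\,\sin u_1\theta\,\sin v_1\theta+\sin w_2\theta\,\sin u_2\theta\,\sin v_2\theta\big|.
$$
Taking $\theta=\pi/j$, we see that
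\begin{equation}\label{arc}
K(\zeta_j)\neq0\quad\text{if } j>\max(u_1,v_1,w_1,u_2,v_2,w_2).
\end{equation}
Second, when $x^d=1$, equation~\eqref{sums} yields
$$
K(x)=-x^{-u_1}(1-x^{w_1})(x^{u_1}-x^{u_2})(x^{u_1}-x^{v_2}).
$$
Since $0<w_1<d$, it follows that
\begin{equation}\label{atd}
K(\zeta_d)\ne0\quad\text{unless $u_1$ is congruent to $u_2$ or $v_2$ modulo $d$.}
\end{equation}

\medskip
{\bf Proof of (b).} Suppose, towards a contradiction, that $n_1-L\in T$. Then $L\in J_q$, $u_1=L$, and $\ell\in\fb(n_1)$. By~\eqref{share} and Lemma~\ref{two} we must have $u_2,v_2<L$. So $v_1<d+L$ by~\eqref{sums}.

Let $n=\max(d,L)$. We claim that $K(\zeta_n)\neq0$. If $n=L$, then the first summand of $K(\zeta_n)$ vanishes. The second does not, because $0<u_2,v_2<L$ and $g\nmid w_2$. If $n=d$, then $u_1-u_2$ and $u_1-v_2$ lie strictly between $0$ and $d$, so~\eqref{atd} applies.

By~\eqref{pos} and Lemma~\ref{neg}, there is now some $j'\ge2n$ with $K(\zeta_{j'})=0$. But all six numbers in~\eqref{arc} are less than $2n$. This contradiction shows that $n_1-L\notin T$, and (b) follows from Lemma~\ref{two}.

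\medskip
{\bf Proof of (a) and (c).} Write $n_1=Yb+Zc$. By uniqueness, $d=\beta b+\gamma c$ with $0\le\beta\le Y$ and $0\le\gamma\le Z$, and
$$
u_1=(Y+1)b,\quad v_1=(Z+1)c,\quad u_2=u_1-\beta b,\quad v_2=v_1-\gamma c.
$$
Condition~\eqref{share} forces $\beta,\gamma\ge1$, which proves (a). It follows that $u_2,v_2$ are in $[0,n_1]_T$, whereas $u_1,v_1$ are not.

By~\eqref{pos} and Lemma~\ref{neg}, part (c) will follow if $K(\zeta_d)\neq0$. We have $0<u_1-u_2<d$. So by~\eqref{atd} we need only exclude $v_2=u_1+kd$ with $k\in\Z$. If $k\ge0$, this equation would put $u_1$ in $[0,n_1]_T$. If $k<0$, then~\eqref{sums} gives $u_2=v_1+(-k-1)d$, which would put $v_1$ in $[0,n_1]_T$. Both are impossible.
\end{proof}

The negative exponent in part (c) is also seen by other prime powers. This permits a descent.

\begin{proof}[Proof of Theorem~\ref{main}]
By hypothesis $|A_q|\le3$ for all $q$. If $S$ is not a complete intersection then, by Theorem~\ref{reduce}, some $B_q$ is not one either. Among all such $q$, and all labelings $a,b,c$ as in Proposition~\ref{structure}, choose one with $\lcm(b,c)$ as small as possible. We keep the notation of that proposition and its proof.

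Since $\alpha\ge2$, there is a prime power $q'$ which divides $g$ but not $a$. It divides the integer $j$ in part (c), and $j\notin A$. So $B_{q'}$ is not a complete intersection by Lemma~\ref{count} (b). Apply Proposition~\ref{structure} to $q'$, and mark the resulting data with primes. Thus $A_{q'}=\{a',b',c'\}$ contains $b$ and $c$.

We claim that $\{b,c\}\neq\{b',c'\}$. Because $d\in J_q$, every factorization of $\beta b$ uses only $X_a,X_b,X_c$. The exponent of $X_a$ in it is a multiple of $\alpha$, and so is zero since $\beta b<d=\alpha a$. Hence $\beta b\in J_{q'}$, and similarly $\gamma c\in J_{q'}$. If the two pairs were equal, then part (b) for $q'$ would imply that $d=\beta b+\gamma c\in J_{q'}$. But $a\le_Sd$ and $q'\nmid a$, so the claim holds.

Interchanging $b'$ and $c'$ if necessary, we may therefore assume that $\{b,c\}=\{a',b'\}$. Let $h=\gcd(a',b',c')$. Part (a) for $q'$ reads
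$$
\frac{a'g'}{h}=\beta'b'+\gamma'c'\quad\text{with }\beta',\gamma'\ge1.
$$
So $g=\gcd(a',b')$ divides $\gamma'c'$. As $\gcd(g,c')=h$, this means that $g/h$ divides $\gamma'$. Thus $a'g'/h>\gamma'c'\ge gc'/h$, and
$$
\lcm(b',c')=\frac{b'c'}{g'}<\frac{a'b'}{g}=\lcm(b,c).
$$
This contradicts our choice and finishes the proof.
\end{proof}

\begin{cor}\label{five}
A cyclotomic numerical semigroup with at most five minimal generators is a complete intersection.
\end{cor}
\begin{proof}
Induct on the sum of the minimal generators. By Theorem~\ref{main} we may assume that a prime $p$ divides all of them except one, say $a$. We use the standard reduction to the semigroup $S'$ generated by $a$ and the numbers $b/p$ for $b\in A_p$. Each element of $S$ is uniquely of the form $ka+ps$ with $0\le k<p$ and $s\in S'$. So
$$
H(x)=(1+x^a+\dots+x^{(p-1)a})\sum_{s\in S'}x^{ps}
\quad\text{and}\quad
\Q[S]\cong\Q[S'][X]/(X^p-x^a).
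$$
The first equation shows that $S'$ is cyclotomic, and so it is a complete intersection by induction. The second then shows that $S$ is one as well.
\end{proof}

\section{Comments and open problems}

We close by indicating where the difficulty now lies.

\medskip
{\bf (1) Larger fixed rings.} By Theorem~\ref{reduce}, Conjecture~\ref{conj} is equivalent to the assertion that every fixed ring of a cyclotomic semigroup is a complete intersection. This does not follow merely from the fact that $J_q$ is an interval whose generating function is a product of cyclotomic polynomials. For example, in $U=\langle3,5,7\rangle$ we have
$$
\sum_{s\in[0,21]_U}x^s=(1+x^3)(1+x^5)(1+x^6)(1+x^7).
$$
But the corresponding Artinian ring is not a complete intersection, since the three relations of $U$ are all among its minimal relations and only generate an ideal of height two. This example is ruled out as a fixed ring by Proposition~\ref{lcmprop}, which compares different primes. We expect that any treatment of $|A_q|\ge4$ will have to do so too.

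\medskip
{\bf (2) Six generators.} The proof of Corollary~\ref{five} shows that, to settle the case $|A|=6$, it suffices to consider semigroups in which some prime divides exactly four generators and no prime divides five. The step which is missing is an analogue of Proposition~\ref{structure} for four variables.

\medskip
{\bf (3) Other moduli.} One can define $Q_m(x)$, $J_m$, and $B_m$ for any integer $m>1$. If $S$ is a complete intersection and $\Phi_m(x)$ does not divide $P(x)$, then the first paragraph of the proof of Theorem~\ref{reduce} shows that $Q_m(x)=\sum_{n\in J_m}x^n$. Is this true for every cyclotomic semigroup and every such $m$? Our proof of Proposition~\ref{key} does not apply, because the count of the poles of $G(x)$ requires the modulus to be a prime power.

\begin{thebibliography}{CGHM22}

\bibitem[ADF+25]{ADF}
N. Altafi, R. Dinu, S. Faridi, S. K. Masuti, R. M. Mir\'o-Roig, A. Seceleanu, and N. Villamizar.
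Artinian Gorenstein algebras with binomial Macaulay dual generator.
Preprint \texttt{arXiv:2502.18149}, 2025.

\bibitem[BE77]{BE}
D. A. Buchsbaum and D. Eisenbud.
Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3.
{\em Amer. J. Math.}, 99:447--485, 1977.

\bibitem[BHM21]{BHM}
A. Borz\`i, A. Herrera-Poyatos, and P. Moree.
Cyclotomic numerical semigroup polynomials with at most two irreducible factors.
{\em Semigroup Forum}, 103, 2021. \texttt{arXiv:2101.08823}.

\bibitem[Bre75]{Bre}
H. Bresinsky.
Symmetric semigroups of integers generated by 4 elements.
{\em Manuscripta Math.}, 17:205--219, 1975.

\bibitem[CGHM22]{CGHM}
A. Ciolan, P. A. Garc\'ia-S\'anchez, A. Herrera-Poyatos, and P. Moree.
Cyclotomic exponent sequences of numerical semigroups.
{\em Discrete Math.}, 345, 2022. \texttt{arXiv:2101.08826}.

\bibitem[CGM16]{CGM}
E.-A. Ciolan, P. A. Garc\'ia-S\'anchez, and P. Moree.
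Cyclotomic numerical semigroups.
{\em SIAM J. Discrete Math.}, 30(2):650--668, 2016.

\bibitem[FS96]{FS}
K. G. Fischer and J. Shapiro.
Mixed matrices and binomial ideals.
{\em J. Pure Appl. Algebra}, 113:39--54, 1996.

\bibitem[Her70]{Her}
J. Herzog.
Generators and relations of abelian semigroups and semigroup rings.
{\em Manuscripta Math.}, 3:175--193, 1970.

\bibitem[MS25]{MS}
A. Moscariello and A. Sammartano.
Open problems on relations of numerical semigroups.
In {\em Recent Progress in Ring and Factorization Theory}, pages 365--380. Springer, 2025.

\bibitem[Nie26]{Nie}
N. Niederdrenk.
Cyclotomic numerical semigroups of embedding dimension four are complete intersections.
Preprint \texttt{arXiv:2612.07434}, 2026.

\bibitem[RG09]{RG}
J. C. Rosales and P. A. Garc\'ia-S\'anchez.
{\em Numerical Semigroups}, volume 20 of {\em Developments in Mathematics}. Springer, New York, 2009.

\bibitem[Sta12]{EC1}
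R. P. Stanley.
{\em Enumerative Combinatorics, Volume 1}. Cambridge University Press, second edition, 2012.

\bibitem[Sta26]{Sta26}
R. P. Stanley.
Some enumerative applications of cyclotomic polynomials.
{\em Enumer. Comb. Appl.}, 6(1):S2R4, 2026.

\bibitem[Wat73]{Wat}
J. Watanabe.
A note on Gorenstein rings of embedding codimension three.
{\em Nagoya Math. J.}, 50:227--232, 1973.

\bibitem[Xin26]{Xin}
Y. Xing.
Cyclotomic numerical semigroups with four minimal generators.
Preprint \texttt{arXiv:2611.41226}, 2026.

\end{thebibliography}

\end{document}
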